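\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The failure of complementarity of the Leggett-Garg inequalities for every observable in the Bixon-Jortner model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an isolated two-level system, the Leggett-Garg inequalities $K_3\le1$ and $K_3'\le1$ can be complementary: one of them is violated at every measurement interval, apart from isolated values.
Azuma and Ban found numerically that this fails for one observable of the Bixon-Jortner model, and left open whether another observable succeeds.
We prove that none does.
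First, we use unit equations to bound the number of energy levels in any translate of a finite-dimensional rational vector space.
Second, we show that for every non-zero coupling, every detuning, and every dichotomic observable, both inequalities hold on a set of measurement intervals of positive lower density.
The initial state may be any pure or mixed state of finitely many bare levels that populates the single state.
Third, for generic parameters, we classify all states and observables that give complementarity and find only two-level systems.
Finally, for the observable of Azuma and Ban, we prove the converse of their invariance theorem and obtain exact long-time values at resonance.
\end{abstract}

\section{\label{sec-intro}Introduction}

An exact solution of a quantum model lets us evaluate any given test of quantumness.
It does not tell us what the best test can achieve, because infinitely many observables have to be compared over an infinite time.
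We settle a question of this kind for the Leggett-Garg inequalities in the Bixon-Jortner model.
We begin by recalling the model, the inequalities, and what is known about them.

Bixon and Jortner introduced their model in the theory of radiationless transitions \cite{Bixon1968}.
A single state $|g\rangle$ interacts uniformly with a ladder of states $|n\rangle$:
\begin{equation}
\hat H=\Delta_g|g\rangle\langle g|+\sum_{n\in\Z}n\Delta|n\rangle\langle n|
+W\sum_{n\in\Z}(|n\rangle\langle g|+|g\rangle\langle n|).
\end{equation}
Here $\hbar=1$, $\Delta>0$, and $W\neq0$, and sums over $n$ are taken symmetrically.
We measure energy in units of $\Delta$ and time in units of $1/\Delta$, and we write
\begin{equation}
\delta=\Delta_g/\Delta,\qquad \lambda=\pi W^2/\Delta^2 .
\end{equation}
The diagonalization is standard \cite{Bixon1968,Barnett1997}.
There is one eigenvalue $x_j$ in each interval $(j,j+1)$, $j\in\Z$, determined by
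\begin{equation}
y_j:=x_j-\delta=\lambda\cot(\pi x_j).
\label{eq-spectrum}
\end{equation}
The corresponding orthonormal basis is
\begin{equation}
|e_j\rangle=\sqrt{p_j}\Bigl(|g\rangle+\frac{W}{\Delta}\sum_n\frac{|n\rangle}{x_j-n}\Bigr),
\qquad
p_j=\frac{\lambda}{\lambda+\pi\lambda^2+\pi y_j^2}.
\label{eq-eigenvectors}
\end{equation}
Azuma and Ban obtained the time evolution for arbitrary detuning and initial state \cite{Azuma2018}.
Recent papers solve the model through a delay differential equation \cite{Cevheroglu2026} and extend it to a Lorentzian coupling \cite{Isgorur2026}.

The Leggett-Garg inequalities concern a dichotomic observable, that is, an operator with $\hat O^\dagger=\hat O$ and $\hat O^2=1$ \cite{Leggett1985,Emary2014}.
We prepare a state $\hat\rho$ and measure the two projectors $(1\pm\hat O)/2$ at two of the times $t_1=0$, $t_2=\tau$, and $t_3=2\tau$.
The correlation functions are \cite{Fritz2010,Emary2014}
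\begin{equation}
C_{ba}=\re\operatorname{Tr}[\hat\rho\,\hat O(t_a)\hat O(t_b)],\qquad
\hat O(t)=e^{i\hat Ht}\hat Oe^{-i\hat Ht}.
\label{eq-correlation}
\end{equation}
Macroscopic realism requires
\begin{equation}
K_3=C_{21}+C_{32}-C_{31}\le1,\qquad K_3'=-C_{21}-C_{32}-C_{31}\le1 .
\end{equation}
For a precessing two-level system with $C_{ba}=\cos\Omega(t_b-t_a)$, we have
\begin{equation}
K_3-1=2\cos\Omega\tau\,(1-\cos\Omega\tau),\qquad
K_3'-1=-2\cos\Omega\tau\,(1+\cos\Omega\tau).
\label{eq-qubit}
\end{equation}
Thus one inequality is violated at every $\tau$ except for isolated values.
This property is called complementarity \cite{Huelga1995,Emary2014,Friedenberger2017}.

Kofler and Brukner realized Equation~(\ref{eq-qubit}) for a general Hamiltonian by preparing a superposition of two eigenstates \cite{Kofler2008}.
Mal and Majumdar obtained maximal violation for any spin by dividing the space into two-level blocks \cite{Mal2016}.
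In the Bixon-Jortner model, Azuma and Ban took $\hat\rho=|g\rangle\langle g|$ and $\hat O=2|g\rangle\langle g|-1$ \cite{Azuma2018}.
They proved that $K_3$ and $K_3'$ are invariant under $\delta\to\pm\delta+n$.
They also saw numerically, for $W/\Delta=0.4$, that complementarity fails although the evolution is unitary, and they reported that they could not find an observable that restores it.
To our knowledge, the existence of such an observable has remained open.

We show that it does not exist for any value of the parameters.
The reason is delicate.
If the eigenvalues were exactly the integers, the observable that exchanges $|e_{2m}\rangle$ and $|e_{2m+1}\rangle$ for all $m$ would give Equation~(\ref{eq-qubit}) in every state.
The true eigenvalues approach integers as $|j|\to\infty$, and for special parameters they obey exact rational relations.
We therefore need arithmetic information that is valid for all $\lambda$ and $\delta$, and we obtain it from the theory of unit equations.
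Kurasov and Sarnak used Diophantine results of the same family for the zeros of exponential polynomials, including spectra of metric graphs \cite{Kurasov2020}.
Equation~(\ref{eq-spectrum}) needs a different argument, since its unknown also occurs outside the exponential.

Section~\ref{sec-arithmetic} treats the arithmetic of the levels, and Section~\ref{sec-phases} rewrites the correlation functions on a compact group of phases.
Section~\ref{sec-main} states and proves the main theorem.
Section~\ref{sec-generic} gives the classification for generic parameters.
Section~\ref{sec-survival} returns to the observable of Reference~\cite{Azuma2018}, and Section~\ref{sec-discussion} describes the scope of the results.

\section{\label{sec-arithmetic}The arithmetic of the energy levels}

In this section, we limit the rational relations among the $x_j$ for arbitrary $\lambda>0$ and $\delta\in\R$.
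Equation~(\ref{eq-spectrum}) is equivalent to
\begin{equation}
u_j:=e^{2\pi ix_j}=\frac{a_j+1}{a_j},\qquad a_j:=\frac{y_j-i\lambda}{2i\lambda}.
\label{eq-mobius}
\end{equation}
The $a_j$ are distinct and differ from $0$ and $-1$, so the $u_j$ are distinct.
We record three elementary properties.
\begin{description}
\item[(S1)] If $j\ne k$, then $x_j-x_k\notin\Z$.
\item[(S2)] We have $\dist(x_j,\Z)=O(1/|j|)$ as $|j|\to\infty$.
\item[(S3)] A number $d\neq0$ equals $x_j-x_k$ for at most two ordered pairs $(j,k)$.
\end{description}
Property (S1) restates that the $u_j$ are distinct, and (S2) follows from Equation~(\ref{eq-spectrum}).
For (S3), the subtraction formula for the cotangent gives $y_k(y_k+d)+\lambda^2=-\lambda d\cot\pi d$, which is quadratic in $y_k$.

Let $V\subset\R$ be a vector space over $\Q$.
We say that $j$ and $k$ belong to the same \emph{cluster} if $x_j-x_k\in V$.

\begin{lemma}\label{lem-cluster}
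If $V$ has finite dimension, there is a number $n_V<\infty$ such that every cluster has at most $n_V$ elements.
In particular, the eigenvalues span an infinite-dimensional space over $\Q$.
\end{lemma}

The proof uses two published results.
\begin{description}
\item[(D1)] Let $\Gamma$ be a subgroup of $(\C^*)^n$ of finite rank $s$, and let $\alpha_1,\dots,\alpha_n\in\C^*$.
The equation $\alpha_1X_1+\dots+\alpha_nX_n=1$ has at most $\exp[(6n)^{3n}(s+1)]$ solutions in $\Gamma$ for which no subsum vanishes \cite[Theorem~1.1]{Evertse2002}.
\item[(D2)] The integral closure of a finitely generated subring of $\C$ in its field of fractions has a finitely generated group of units \cite[Chapter~2]{Lang1983}.
\end{description}

Let $d_1,\dots,d_r$ be a basis of $V$.
Let $\mathcal A_0$ be the ring generated by the numbers $d_l/(2i\lambda)$ and $e^{\pm2\pi id_l}$, and let $\F$ be its field of fractions.
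Fix a cluster $B$ and an index $k\in B$.
For every $j\in B$,
\begin{equation}
a_j-a_k=(x_j-x_k)/(2i\lambda)\in\F .
\label{eq-difference}
\end{equation}

First, suppose that $a_k\notin\F$.
Then some field automorphism $\sigma$ of $\C$ fixes $\F$ pointwise and moves $a_k$.
By Equation~(\ref{eq-difference}), $\kappa=\sigma(a_j)-a_j$ is non-zero and independent of $j\in B$.
Put $X=u_j$ and $Y=\sigma(u_j)$.
Since $a_j=1/(X-1)$ and $\sigma(a_j)=1/(Y-1)$, we obtain
\begin{equation}
(1+\kappa^{-1})X+(1-\kappa^{-1})Y-XY=1 .
\end{equation}
The triple $(X,Y,XY)$ lies in a homomorphic image of $V+\Q x_k$, which is a group of rank at most $r+1$.
If $\kappa=\pm1$, the equation has two terms, and (D1) with $n=2$ bounds the number of values of $X$.
Otherwise we use (D1) with $n=3$.
A subsum can vanish only when the remaining term equals $1$.
This fixes $X$, $Y$, or $X^2$, and so adds at most four values of $X$.
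Because $X$ determines $j$, the size of $B$ is bounded in terms of $r$.

Second, suppose that $a_k\in\F$.
Then $a_j,u_j\in\F$ for all $j\in B$, and $x_j-x_k$ belongs to the group
\begin{equation}
M=\{d\in V:e^{2\pi id}\in\F\}.
\end{equation}
For $d\in M$, a positive power of $e^{2\pi id}$ is a unit of $\mathcal A_0$.
Hence $e^{2\pi id}$ is a unit of the integral closure of $\mathcal A_0$ in $\F$.
By (D2), the map $d\mapsto e^{2\pi id}$ on $M$ has a finitely generated image.
Its kernel lies in $\Z$, so $M$ is finitely generated.
Let $\mathcal A$ be the integral closure of $\mathcal A_0[M/(2i\lambda)]$ in $\F$.
Its unit group $\mathcal A^*$ is finitely generated by (D2), and it does not depend on $B$.

For $j\in B$, put
\begin{equation}
q=u_j/u_k\in\mathcal A^*,\qquad c=a_j-a_k\in\mathcal A,\qquad t=a_j/a_k\in\F .
\end{equation}
Equation~(\ref{eq-mobius}) gives $t-1=c/a_k$ and $qt-1=c/(a_k+1)$.
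Eliminating $a_k$, we find
\begin{equation}
qt^2-[1+q+c(1-q)]t+1=0 .
\end{equation}
Since $q$ is a unit, both $t$ and $1/t$ are integral over $\mathcal A$, so $t\in\mathcal A^*$.
The pair $(qt,t)\in(\mathcal A^*)^2$ solves
\begin{equation}
(a_k+1)\,qt-a_k\,t=1,
\end{equation}
and $t$ determines $j$.
Hence (D1) bounds the size of $B$ in terms of the rank of $\mathcal A^*$.
Neither of the two bounds depends on $B$, and Lemma~\ref{lem-cluster} follows.

\section{\label{sec-phases}The correlation functions on the group of phases}

In this section, we replace the time by a point of a compact group and derive an averaging lemma.

Let $G$ be the group of all maps $z:\R\to U(1)$ with $z(x+x')=z(x)z(x')$, continuous or not, with the topology of pointwise convergence.
This is the Bohr compactification of $\R$.
For an additive subgroup $L\subset\R$, let $N_L=\{z\in G:z=1\text{ on }L\}$.
We use the following standard facts \cite{Rudin1962}.
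\begin{description}
\item[(G1)] The group $G$ is compact, and the elements $z_t(x)=e^{-itx}$ are dense in it.
Consequently, the times at which $z_t$ visits a given non-empty open set meet every sufficiently long interval.
\item[(G2)] The Haar average of $z(x)$ over $N_L$ is $1$ if $x\in L$ and $0$ otherwise.
The characters of $N_L$ are labelled by $\R/L$.
\item[(G3)] Every neighbourhood of $z$ contains $zN_L$ for some finitely generated $L$.
\item[(G4)] An element of $G$ can take arbitrary prescribed values on a rationally independent set.
\end{description}

Let $\psi$ be a purification of $\hat\rho$, with all operators acting trivially on the auxiliary space.
We write
\begin{equation}
\phi=\hat O\psi,\qquad \hat P_j=|e_j\rangle\langle e_j|,\qquad
\psi_j=\hat P_j\psi,\qquad \phi_j=\hat P_j\phi,
\end{equation}
and define
\begin{equation}
\hat U(z)=\sum_jz(x_j)\hat P_j,\qquad v(z)=\hat U(z)^\dagger\hat O\hat U(z)\psi .
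\end{equation}
The unit vector $v(z)$ is norm-continuous in $z$.
With $v_1=\phi$, $v_2=v(z)$, and $v_3=v(z^2)$, we set $C_{ba}(z)=\re\langle v_a|v_b\rangle$.
At $z=z_\tau$ these are the quantities of Equation~(\ref{eq-correlation}).
Thus $K_3$ and $K_3'$ extend to continuous functions on $G$.

We call $\hat O$ \emph{conserved} if $\hat O(t)\hat\rho=\hat O\hat\rho$ for all $t$, or equivalently if $v$ is constant.
In that case $K_3\equiv1$ and $K_3'\equiv-3$, and neither inequality is ever violated.

We say that a finite family of Leggett-Garg functions has \emph{recurrent gaps} if there are $\epsilon,\ell,\ell'>0$ with the following property.
Every interval of length $\ell'$ in $[0,\infty)$ contains an interval of length $\ell$ on which all the functions are at most $1-\epsilon$.
By (G1) and uniform continuity, this happens as soon as all of them are smaller than $1$ at a single point of $G$.

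\begin{lemma}\label{lem-average}
Let $V\subset\R$ be a vector space over $\Q$, possibly $\{0\}$.
If $K_3\ge1$ on $N_V$, then $v(z)=\phi$ on $N_V$.
\end{lemma}

To see this, note that doubling is an automorphism of $\R/V$.
Hence $z\mapsto z^2$ is an automorphism of $N_V$ and preserves the Haar measure.
The averages of $C_{21}$ and $C_{31}$ therefore cancel, and the average of $K_3$ equals that of $C_{32}$.
Since $K_3\ge1\ge C_{32}$, continuity forces $C_{32}=1$, that is, $v(z^2)=v(z)$ on $N_V$.
The Fourier coefficients of $v$ at $x$ and $2x$ in $\R/V$ are then equal.
For $x\neq0$ in $\R/V$, the elements $2^nx$ are distinct, so Bessel's inequality makes these coefficients vanish.
Thus $v$ is constant on $N_V$, and its value is $v(1)=\phi$.

\section{\label{sec-main}The absence of complementary observables}

In this section, we prove the main result.
We consider initial states for which there are constants $c_1,c_2>0$ such that
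\begin{equation}
c_1j^{-2}\le\langle e_j|\hat\rho|e_j\rangle\le c_2j^{-2}\qquad\text{for all large }|j|.
\label{eq-state}
\end{equation}
If $\hat\rho$ is supported on $|g\rangle$ and finitely many $|n\rangle$, Equation~(\ref{eq-eigenvectors}) gives
$\langle e_j|\hat\rho|e_j\rangle=p_j[\langle g|\hat\rho|g\rangle+O(1/|j|)]$.
Condition~(\ref{eq-state}) then holds whenever $\langle g|\hat\rho|g\rangle>0$.
This includes the states $|g\rangle$ and $(|g\rangle+|0\rangle)/\sqrt2$ of Reference~\cite{Azuma2018}.

\begin{theorem}\label{thm-main}
Let $W\neq0$, $\Delta>0$, and $\Delta_g$ be arbitrary, and let $\hat\rho$ satisfy Condition~(\ref{eq-state}).
For every dichotomic observable $\hat O$, either $\hat O$ is conserved, or $K_3$ and $K_3'$ have recurrent gaps.
In both cases the set of $\tau$ at which neither inequality is violated has positive lower density.
\end{theorem}

We assume that $\hat O$ is not conserved and that $\max(K_3,K_3')\ge1$ everywhere on $G$, and we derive a contradiction.
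With $h=C_{21}+C_{32}$, the second assumption reads
\begin{equation}
|h(z)|\ge1+C_{31}(z)=\tfrac12\|\phi+v(z^2)\|^2 .
\label{eq-assumption}
\end{equation}
It has two consequences: $K_3\ge1$ wherever $h\ge0$, and $v(z^2)=-\phi$ wherever $h=0$.
We shall show that the second one forces exact cancellations among the weights
\begin{equation}
m_j=\|\psi_j\|^2+\|\phi_j\|^2,
\end{equation}
and that the spectrum does not allow them.

\paragraph{The tail of the weights.}
First, we prove that
\begin{equation}
\sum_{|j|>R}m_j=O(R^{-1}\ln^2R)\qquad(R\to\infty).
\label{eq-tail}
\end{equation}
By Condition~(\ref{eq-state}), there is a constant $c_3$ such that, for $t\ge0$,
\begin{equation}
\|v(z_t)-e^{i\hat Ht}\phi\|^2=\|e^{-i\hat Ht}\psi-\psi\|^2
\le\sum_j\|\psi_j\|^2\min(4,x_j^2t^2)\le c_3^2\,t .
\label{eq-holder}
\end{equation}
Since $h(1)=2$, we have $K_3(\tau)\ge1$ on some interval $0\le\tau\le\tau_1$.
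There, the identity $K_3-1=\re\langle v_2-v_1|v_3-v_2\rangle$ gives
\begin{equation}
\|v_3-v_1\|^2\ge\|v_2-v_1\|^2+\|v_3-v_2\|^2\ge\tfrac12(\|v_2-v_1\|+\|v_3-v_2\|)^2 .
\end{equation}
Put $f(t)=\|e^{i\hat Ht}\phi-\phi\|\le2$.
Replacing $v_2$ and $v_3$ by means of Equation~(\ref{eq-holder}), we obtain
$2f(\tau)\le\sqrt2f(2\tau)+(4+\sqrt2)c_3\sqrt\tau$.
Hence
\begin{equation}
\frac{f(\tau)}{\sqrt\tau}\le\frac{f(2\tau)}{\sqrt{2\tau}}+3c_3\qquad(0<\tau\le\tau_1).
\end{equation}
Iterating until the argument exceeds $\tau_1$ gives $f(\tau)^2=O(\tau\ln^2\tau)$ as $\tau\to0$.
We now average $f(t)^2=2\sum_j\|\phi_j\|^2(1-\cos x_jt)$ over $0\le t\le2/R$.
Each term with $|x_j|\ge R$ contributes at least $\|\phi_j\|^2$.
Together with Condition~(\ref{eq-state}), this proves Equation~(\ref{eq-tail}).

\paragraph{Cancellation in each cluster.}
Second, we study the zeros of $h$.
If $h\ge0$ on all of $G$, Lemma~\ref{lem-average} with $V=\{0\}$ shows that $\hat O$ is conserved.
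Hence, by (G1), $h(z_{\tau_0})<0$ for some $\tau_0\ne0$.
By continuity, there are a finite set $F\subset\R$ and $\epsilon_0>0$ such that
\begin{equation}
\begin{aligned}
h(z)&>0&&\text{if }|z(x)-1|<\epsilon_0\text{ for all }x\in F,\\
h(z)&<0&&\text{if }|z(x)-e^{-i\tau_0x}|<\epsilon_0\text{ for all }x\in F.
\end{aligned}
\label{eq-signs}
\end{equation}
Let $V$ be the rational span of $F$.
Enlarging $F$ if necessary, we assume that $r=\dim_\Q V\ge2$.
By Lemma~\ref{lem-cluster}, each cluster has at most $n_V$ elements.

On $N_V$ we have $h>0$, so Lemma~\ref{lem-average} gives $\hat O\hat U(z)\psi=\hat U(z)\phi$ there.
We multiply by $z(x_k)^*$ and average over $N_V$.
For the cluster $B$ containing $k$, (G2) yields
\begin{equation}
\hat O\psi_B=\phi_B,\qquad\text{where }\psi_B=\sum_{j\in B}\psi_j,\quad\phi_B=\sum_{j\in B}\phi_j .
\end{equation}
Now let $z\in G$ be any zero of $h$.
Equation~(\ref{eq-assumption}) gives $\hat O\hat U(z^2)\psi+\hat U(z^2)\phi=0$.
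Taking the inner product with $\phi_B=\hat O\psi_B$, we find
\begin{equation}
h(z)=0\quad\Longrightarrow\quad E_B(z):=\sum_{j\in B}m_jz(2x_j)=0\quad\text{for every cluster }B.
\label{eq-cancel}
\end{equation}

\paragraph{A hypersurface of zeros.}
Third, we show that these cancellations occur along a whole hypersurface.
Choose a $\Q$-linear map $\xi:\R\to\Q^r$ whose restriction to $V$ is an isomorphism.
For $\theta\in\R^r$, define $\chi_\theta\in G$ by
\begin{equation}
\chi_\theta(x)=\exp[-i\theta\cdot\xi(x)/2].
\end{equation}
There is $\theta_*\neq0$ such that $\chi_{\theta_*}=z_{\tau_0}$ on $V$.

Fix a cluster $B_0$ of positive total weight.
Let $L_0$ be the group generated by $F$ and by the finitely many differences $x_j-x_k$ with $j,k\in B_0$.
For $\nu\in N_{L_0}$, the function $\Phi(\theta)=|E_{B_0}(\chi_\theta\nu)|^2$ does not depend on $\nu$.
It is real-analytic, and $\Phi(0)>0$.
At each of its zeros, some partial derivative of $\Phi$, possibly of order zero, vanishes and has a non-zero gradient.
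Therefore the zeros of $\Phi$ are covered by countably many compact sets $\Sigma_l$, each contained in a connected real-analytic hypersurface $S_l$.

By Equation~(\ref{eq-signs}), there is a closed ball $D$ around $0$ such that
\begin{equation}
h(\chi_\theta\nu)>0>h(\chi_{\theta+\theta_*}\nu)\qquad(\theta\in D,\ \nu\in N_{L_0}).
\end{equation}
Let $T_l$ be the set of $(\theta,\nu)\in D\times N_{L_0}$ for which some $t\in[0,1]$ satisfies both
$\theta+t\theta_*\in\Sigma_l$ and $h(\chi_{\theta+t\theta_*}\nu)=0$.
Each $T_l$ is closed, by compactness.
The intermediate value theorem and Equation~(\ref{eq-cancel}) for $B_0$ show that the $T_l$ cover $D\times N_{L_0}$.
By Baire's theorem and (G3), one of them contains a set $D'\times\nu_0N_L$, where $D'$ is an open ball and $L\supset L_0$ is finitely generated.
We write $S$ for the corresponding hypersurface.

Fix $\nu\in\nu_0N_L$ and any cluster $B$, and consider the zeros of $\theta\mapsto E_B(\chi_\theta\nu)$ on $S$.
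By Equation~(\ref{eq-cancel}), their orthogonal projection along $\theta_*$ contains the projection of $D'$.
They therefore have positive surface measure.
The function is analytic and $S$ is connected, so it vanishes on all of $S$.

We multiply this identity by $\nu(2x_k)^*$, where $k\in B$, and average over $\nu\in\nu_0N_L$.
Put $\Lambda=\{d\in V:2d\in L\}$ and $\eta_j=\nu_0(2x_j)$.
For every class $J=\{j:x_j-x_k\in\Lambda\}$, we obtain
\begin{equation}
\sum_{j\in J}m_j\eta_je^{-i\theta\cdot\xi(x_j)}=0\qquad(\theta\in S).
\label{eq-surface}
\end{equation}
Here $|\eta_j|=1$ and $|J|\le n_V$.
The group $\xi(\Lambda)$ is a finitely generated subgroup of $\Q^r$, so it is discrete in $\R^r$.

\paragraph{The curved case.}
Fourth, suppose that $S$ lies in no affine hyperplane.
Take a probability measure $\mu$ on $S$ with a smooth, compactly supported density.
For a connected real-analytic hypersurface that lies in no affine hyperplane, the Fourier transform
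$\tilde\mu(\zeta)=\int e^{-i\theta\cdot\zeta}d\mu(\theta)$ tends to zero as $|\zeta|\to\infty$ \cite[Chapter~VIII, Section~3.2]{Stein1993}.
Hence only finitely many $d\in\Lambda$ satisfy $|\tilde\mu(\xi(d))|\ge1/n_V$.

In a class $J$ of positive weight, choose $j$ with the largest $m_j$.
Multiplying Equation~(\ref{eq-surface}) by $e^{i\theta\cdot\xi(x_j)}$ and integrating gives
\begin{equation}
m_j\le\sum_{k\in J,\,k\neq j}m_k\,|\tilde\mu(\xi(x_k-x_j))| .
\end{equation}
So $J$ contains two distinct levels whose difference is one of these finitely many $d$.
By Condition~(\ref{eq-state}), infinitely many classes have positive weight.
This contradicts (S3).

\paragraph{The flat case.}
Fifth, suppose that $S$ is an open subset of an affine hyperplane with normal vector $\mathbf n$.
By analyticity, Equation~(\ref{eq-surface}) holds on the whole hyperplane.
Exponentials whose frequencies are distinct modulo $\R\mathbf n$ are linearly independent there.
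The sum therefore vanishes separately on each class modulo the group $\{d\in\Lambda:\xi(d)\in\R\mathbf n\}$.
Since $\xi(\Lambda)$ is discrete, this group equals $\omega\Z$ for some real $\omega$.
By the triangle inequality, every $j$ with $m_j>0$ has a partner $k(j)\neq j$ such that
\begin{equation}
x_j-x_{k(j)}\in\omega\Z,\qquad m_{k(j)}\ge m_j/n_V .
\end{equation}
In particular $\omega\ne0$.
Partners lie in the same cluster, so an index is the partner of at most $n_V$ others.

Let $R$ be a large integer, and consider $R\le j\le2R$.
By Condition~(\ref{eq-state}), each partner has weight at least $c_1/(4n_VR^2)$.
Equation~(\ref{eq-tail}) shows that only $O(R^{3/4}\ln^2R)$ indices with $|k|>R^{5/4}$ have so much weight.
There are also only $O(R^{3/4})$ indices with $|k|\le R^{3/4}$.
Hence at least $R/2$ of our $j$ satisfy $R^{3/4}<|k(j)|\le R^{5/4}$.
Writing $x_j-x_{k(j)}=n\omega$ and using (S1)--(S3), we obtain at least $R/4$ distinct integers $n$ with
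\begin{equation}
|n|\le c_4R^{5/4},\qquad 0<\dist(n\omega,\Z)\le c_4R^{-3/4},
\label{eq-count}
\end{equation}
where $c_4$ does not depend on $R$.

If $\omega$ is rational, Equation~(\ref{eq-count}) has no solution for large $R$.
If $\omega$ is irrational, let $q$ be a large denominator of a convergent of its continued fraction, and take $R=q^2$.
The best approximation property gives $\dist(n\omega,\Z)>1/(2q)$ for $0<|n|<q$.
Since $2c_4q^{-3/2}<1/(2q)$ for large $q$, two distinct solutions of Equation~(\ref{eq-count}) differ by at least $q$.
Their number is therefore $O(R^{5/4}/q)=O(R^{3/4})$, which is less than $R/4$.

Both cases are contradictory.
Hence, unless $\hat O$ is conserved, some point of $G$ has $K_3<1$ and $K_3'<1$.
This proves Theorem~\ref{thm-main}.

\section{\label{sec-generic}The classification of complementary states and observables for generic parameters}

In this section, we allow every initial state.
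We also include the other two three-time inequalities \cite{Halliwell2018},
\begin{equation}
K_3^{\pm}=\pm(C_{21}-C_{32})+C_{31}\le1 .
\end{equation}

\begin{theorem}\label{thm-generic}
Fix $\delta$ with $2\delta\notin\Z$.
For all but countably many $\lambda>0$, every state $\hat\rho$ and every non-conserved dichotomic $\hat O$ fall into exactly one of two cases.
\begin{enumerate}
\item The state is supported on the span of two eigenvectors $|e_j\rangle$ and $|e_k\rangle$, which $\hat O$ exchanges up to phases.
Then $K_3$ and $K_3'$ are complementary.
\item The four functions $K_3$, $K_3'$, $K_3^+$, and $K_3^-$ have recurrent gaps.
\end{enumerate}
\end{theorem}

First, we show that the levels are generically independent.
For any $\delta$, put $s_j=j+\frac12-\delta$.
Equation~(\ref{eq-spectrum}) becomes
\begin{equation}
y_j+\pi^{-1}\arctan(y_j/\lambda)=s_j .
\label{eq-arctan}
\end{equation}
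Thus $y_j$ is analytic in $\lambda>0$, and for large $\lambda$ it has a convergent expansion
$y_j=s_j+\sum_{n\ge1}Q_n(s_j)\lambda^{-n}$.
Substitution and induction show that $Q_n$ is an odd polynomial of degree at most $n$.
They also show that its term of degree $n$ comes only from $-\pi^{-1}\arctan(s_j/\lambda)$, so this term is non-zero for odd $n$.

Suppose that a finite integer combination $\sum_jn_jy_j$ vanishes for all $\lambda$.
Then $\sum_jn_js_j^{2m+1}=0$ for all $m\ge0$.
If the $|s_j|$ involved are distinct and non-zero, the Vandermonde determinant forces every $n_j$ to vanish.
There are countably many combinations, and a non-zero analytic function has at most countably many zeros.
We conclude the following.
\begin{description}
\item[(S4)] For fixed $\delta$ and all but countably many $\lambda$, any family of $y_j$ with distinct non-zero $|s_j|$ is rationally independent.
\end{description}
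When $2\delta\notin\Z$, this applies to all the $y_j$ at once.

Second, we choose special points of $G$.
Let $A\subset\Z$, $\hat P_A=\sum_{j\in A}\hat P_j$, and $\alpha\in\R$.
By (S4) and (G4), some $z\in G$ has $\hat U(z)=e^{i\alpha}\hat P_A+(1-\hat P_A)$ up to an overall phase.
The part of $v(z)$ that depends on $\alpha$ is
\begin{equation}
e^{i\alpha}(1-\hat P_A)\hat O\hat P_A\psi+e^{-i\alpha}\hat P_A\hat O(1-\hat P_A)\psi .
\end{equation}
The two terms are orthogonal.
If $w_A$ denotes the sum of their squared norms, then
\begin{equation}
C_{21}=C_{32}=1-w_A(1-\cos\alpha),\qquad C_{31}=1-w_A(1-\cos2\alpha),
\end{equation}
and hence $0\le w_A\le1$.
Suppose that $0<w_A<1$ for some $A$.
As $\alpha\to\pi$, we have $K_3\to1-4w_A<1$ and $K_3'\to4w_A-3<1$.
For $\alpha$ near $\pi$ but different from it, we also have $K_3^\pm=C_{31}<1$.
This is Case~2.

Third, suppose that $w_A\in\{0,1\}$ for every $A$.
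Then $v(z)=\pm\phi$ at $\alpha=\pi$.
So, for every sequence of signs $\varepsilon=(\varepsilon_n)$, there is a sign $\gamma(\varepsilon)$ such that
\begin{equation}
\sum_n\varepsilon_n\hat P_l\hat O\psi_n=\varepsilon_l\gamma(\varepsilon)\phi_l\qquad\text{for all }l .
\label{eq-walsh}
\end{equation}
Choose $k$ with $\phi_k\neq0$, put $l=k$, and take the real part of the inner product with $\phi_k$.
This gives $\varepsilon_k\gamma(\varepsilon)=\sum_n\beta_n\varepsilon_n$, where the real numbers $\beta_n$ are absolutely summable by the Cauchy-Schwarz inequality.
The maximum and the mean square of this expression over $\varepsilon$ give $\sum_n|\beta_n|=\sum_n\beta_n^2=1$.
Hence exactly one coefficient $\beta_j$ is non-zero.
Since $\gamma=1$ when all signs are positive, $\gamma(\varepsilon)=\varepsilon_j\varepsilon_k$.

If $j=k$, every $w_A$ vanishes and $\hat O$ is conserved, which we excluded.
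So $j\neq k$.
Comparing the coefficients of products of signs in Equation~(\ref{eq-walsh}) gives
$\hat O\psi_j=\phi_k$, $\hat O\psi_k=\phi_j$, and $\hat O\psi_n=0$ for all other $n$.
Thus $\psi=\psi_j+\psi_k$, and $\hat O|e_j\rangle$ is a phase times $|e_k\rangle$.
This is Case~1.
Equation~(\ref{eq-qubit}) then holds with $\Omega=x_j-x_k$, which gives complementarity and excludes Case~2.
Theorem~\ref{thm-generic} is proved.

\section{\label{sec-survival}The symmetry and the long-time violation for the observable $2|g\rangle\langle g|-1$}

In this section, we take $\hat\rho=|g\rangle\langle g|$ and $\hat O=2|g\rangle\langle g|-1$, and we sharpen two findings of Reference~\cite{Azuma2018}.
With $b(t)=\sum_jp_je^{-ix_jt}$, we have
\begin{equation}
K_3=1+4\re[b(2\tau)^*b(\tau)^2]-4|b(2\tau)|^2,\qquad
K_3'=1-4\re[b(2\tau)^*b(\tau)^2].
\label{eq-KB}
\end{equation}
The first formula is due to Kofler and Brukner \cite{Kofler2008}.
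The second follows from $K_3+K_3'=-2C_{31}=2-4|b(2\tau)|^2$.

First, we show that the transformations $\delta\to\pm\delta+n$ are the only changes of $(\lambda,\delta)$ that preserve $K_3'$.
For $0\le t\le4\pi$, the known solution \cite{Azuma2018,Cevheroglu2026} is
\begin{equation}
b(t)=e^{-(\lambda+i\delta)t}\bigl[1-2\lambda e^{2\pi(\lambda+i\delta)}\max(t-2\pi,0)\bigr].
\end{equation}
Hence, for $0\le\tau\le2\pi$,
\begin{equation}
K_3'=1-4e^{-4\lambda\tau}\bigl[1-4\lambda e^{2\pi\lambda}\cos(2\pi\delta)\max(\tau-\pi,0)\bigr].
\end{equation}
The range $\tau<\pi$ determines $\lambda$, and the range $\tau>\pi$ then determines $\cos2\pi\delta$.
This proves the claim.

Second, we let $\delta\in\Z$ and exclude the countably many $\lambda$ of (S4).
We show that
\begin{equation}
\sup_{\tau\ge0}K_3=\sup_{\tau\ge0}K_3'=\frac32,\qquad
\lim_{T\to\infty}\frac1T\bigl|\{\tau\in[0,T]:K_3'(\tau)>1\}\bigr|=\frac12 .
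\label{eq-half}
\end{equation}
By the invariance we may take $\delta=0$.
Equation~(\ref{eq-arctan}) gives $y_{-1-j}=-y_j$, so that
\begin{equation}
b(\tau)=\sum_{j\ge0}2p_j\cos\vartheta_j,\qquad
b(2\tau)=\sum_{j\ge0}2p_j\cos2\vartheta_j,\qquad\sum_{j\ge0}2p_j=1,
\end{equation}
where $\vartheta_j=y_j\tau$.
By (S4) and Weyl's theorem, these phases are jointly equidistributed.
Setting all of them equal to $\pi/6$ in Equation~(\ref{eq-KB}) gives $K_3=3/2$, and setting them equal to $\pi/3$ gives $K_3'=3/2$.
Both values are approached in time, because the series converge uniformly.
They cannot be exceeded, since $3-2K_3=\|v_1-v_2+v_3\|^2$ and $3-2K_3'=\|v_1+v_2+v_3\|^2$.

Next, $K_3'>1$ holds exactly when $b(2\tau)<0$ and $b(\tau)\neq0$.
For independent uniform phases, each of the two series vanishes with probability zero, as we see by conditioning on all phases but one.
The shift $\vartheta_j\to\vartheta_j+\pi/2$ reverses the sign of the second series.
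The set of violating phases therefore has measure $1/2$ and a boundary of measure zero.
Equidistribution now gives the limit in Equation~(\ref{eq-half}).
For comparison, Reference~\cite{Azuma2018} reports the fraction $3.67/8\simeq0.46$ in a finite window for $W/\Delta=0.4$.

\section{\label{sec-discussion}Discussion}

The gaps that Azuma and Ban saw between the violations of $K_3\le1$ and $K_3'\le1$ cannot be removed by a better observable or by tuning the coupling and the detuning.
Complementarity requires the exact relation $\hat O(2\tau)\psi=-\hat O\psi$ whenever one inequality takes over from the other.
A two-level system meets this requirement with a single frequency.
The state $|g\rangle$ populates infinitely many levels, and their spacings cannot meet it together.
A failure of complementarity is therefore not, by itself, evidence of decoherence.

Some condition on the state is necessary in Theorem~\ref{thm-main}, as Case~1 of Theorem~\ref{thm-generic} shows.
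States outside Condition~(\ref{eq-state}), and the inequalities $K_3^\pm\le1$, are treated here only for generic parameters.
All the results concern two-outcome projective measurements at equally spaced times.
Moreover, the proof of Theorem~\ref{thm-main} gives no explicit width or depth for the gaps.
It would be interesting to find the largest fraction of measurement intervals at which a single observable can give a violation, as a function of $W/\Delta$.

\begin{thebibliography}{99}

\bibitem{Bixon1968}
M.~Bixon and J.~Jortner,
`Intramolecular radiationless transitions',
J. Chem. Phys. {\bf 48}, 715--726 (1968).

\bibitem{Barnett1997}
S.M.~Barnett and P.M.~Radmore,
{\it Methods in Theoretical Quantum Optics}
(Oxford University Press, Oxford, 1997).

\bibitem{Azuma2018}
H.~Azuma and M.~Ban,
`The Leggett-Garg inequalities and the relative entropy of coherence in the Bixon-Jortner model',
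Eur. Phys. J. D {\bf 72} (2018).
doi:10.1140/epjd/e2018-90275-7; arXiv:1803.01303.

\bibitem{Cevheroglu2026}
O.~Cevhero\u{g}lu and A.~\"Ozak{\i}n,
`An analytical solution of a quantum system with non-Markovian behavior: The Bixon-Jortner system in time domain',
arXiv:2607.07546 (2026).

\bibitem{Isgorur2026}
E.K.~\.{I}\c{s}g\"or\"ur, O.~Cevhero\u{g}lu, and A.~\"Ozak{\i}n,
`Coupling a discrete state to a quasi-continuum: A model quantum mechanical system that interpolates between Rabi oscillations and decay-revival dynamics',
arXiv:2601.07557 (2026).

\bibitem{Leggett1985}
A.J.~Leggett and A.~Garg,
`Quantum mechanics versus macroscopic realism: Is the flux there when nobody looks?',
Phys. Rev. Lett. {\bf 54}, 857--860 (1985).

\bibitem{Emary2014}
C.~Emary, N.~Lambert, and F.~Nori,
`Leggett-Garg inequalities',
Rep. Prog. Phys. {\bf 77}, 016001 (2014).

\bibitem{Fritz2010}
T.~Fritz,
`Quantum correlations in the temporal Clauser-Horne-Shimony-Holt (CHSH) scenario',
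New J. Phys. {\bf 12}, 083055 (2010).

\bibitem{Huelga1995}
S.F.~Huelga, T.W.~Marshall, and E.~Santos,
`Proposed test for realist theories using Rydberg atoms coupled to a high-$Q$ resonator',
Phys. Rev. A {\bf 52}, R2497 (1995).

\bibitem{Friedenberger2017}
A.~Friedenberger and E.~Lutz,
`Assessing the quantumness of a damped two-level system',
Phys. Rev. A {\bf 95}, 022101 (2017).

\bibitem{Kofler2008}
J.~Kofler and \v{C}.~Brukner,
`Conditions for quantum violation of macroscopic realism',
Phys. Rev. Lett. {\bf 101}, 090403 (2008).

\bibitem{Mal2016}
S.~Mal and A.S.~Majumdar,
`Optimal violation of Leggett-Garg inequality for arbitrary spin and emergence of classicality through unsharp measurement',
arXiv:1506.00519 (2015).

\bibitem{Kurasov2020}
P.~Kurasov and P.~Sarnak,
`Stable polynomials and crystalline measures',
J. Math. Phys. {\bf 61}, 083501 (2020).

\bibitem{Evertse2002}
J.-H.~Evertse, H.P.~Schlickewei, and W.M.~Schmidt,
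`Linear equations in variables which lie in a multiplicative group',
Ann. of Math. {\bf 155}, 807--836 (2002).

\bibitem{Lang1983}
S.~Lang,
{\it Fundamentals of Diophantine Geometry}
(Springer, New York, 1983).

\bibitem{Rudin1962}
W.~Rudin,
{\it Fourier Analysis on Groups}
(Interscience, New York, 1962).

\bibitem{Stein1993}
E.M.~Stein,
{\it Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}
(Princeton University Press, Princeton, 1993).

\bibitem{Halliwell2018}
J.J.~Halliwell,
`Necessary and sufficient conditions for macrorealism using two and three-time Leggett-Garg inequalities',
arXiv:1811.10408 (2018).

\end{thebibliography}
\end{document}
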